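# The Universality Spectrum of Radon–Nikodým Compacta and Asplund Generated Spaces

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let λ be an uncountable cardinal below the first fixed point of the aleph function. We prove in ZFC that there is a universal Radon–Nikodým compactum of weight λ, or a universal Asplund generated Banach space of density λ, exactly when λ is a strong limit of cofinality ω. If $0^\#$ does not exist, this holds for all uncountable λ. There are no such objects in $2^{\aleph_0}$, whatever its value. Also: if $\aleph_\omega$ is not a strong limit, then no Banach space of density $\aleph_\omega$ contains isomorphic copies of all the spaces $C(L)$ with $L$ scattered of weight $\aleph_\omega$.

## §1. Introduction

This paper determines the cardinals in which Radon–Nikodým compacta and Asplund generated spaces have universal members. It carries the club guessing invariants of Kojman and Shelah ([KjSh 409], [KjSh 447]) over to isomorphic embeddings of Banach spaces. For background, and for the universality problem in these and related classes, see Koszmider's survey [Ko].

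Compacta are compared by continuous surjections, and Banach spaces by isomorphic embeddings. Given a class and a cardinal λ, one asks whether a single member of size λ lies above all the others of size at most λ.

The closest earlier work is that of Argyros and Benyamini [ArBe] on the smaller classes of Eberlein compacta and weakly compactly generated (WCG) spaces. There, universal members exist if λ is a strong limit of cofinality ω, and do not exist if $\lambda=\aleph_1$ or $\lambda^{\aleph_0}=\lambda$. Hájek, Lancien and Montesinos [HLM] proved that no Asplund space of density λ contains all reflexive spaces of that density. Brech and Koszmider [BrKo 2] obtained forcing models in which no Banach space of density λ contains all WCG spaces of density λ, for $\lambda=\aleph_1$ and $\lambda=2^{\aleph_0}$. Club guessing was applied to isometric embeddings by Shelah and Usvyatsov [ShUs], and to "very positive" embeddings by Džamonja [Dz]. We know of no uncountable cardinal in which the problem for Radon–Nikodým compacta or Asplund generated spaces had been decided in ZFC.

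We prove (Theorem 4.4) that both classes have a universal member in an uncountable λ if and only if λ is a strong limit of cofinality ω. The proof is in ZFC unless λ is a fixed point of the aleph function that is not a strong limit, or the successor of a singular fixed point. For those λ we assume that $0^\#$ does not exist, and we leave open whether this assumption can always be dropped.

For a singular λ that is not a strong limit we follow the scheme of [KjSh 447]. An invariant is read along a guessing club, shown to survive embeddings, and prescribed at will by a construction. Covering numbers then bring the singular cardinal within reach. The four-point configuration behind our invariant is that of Shelah's olive property [Sh 1029]. Two further steps are needed here. The configuration must be realized in a *scattered* compactum. And since it yields only a distortion of 5/4, we multiply distortions by taking products of compacta of increasing weights, in the spirit of James's blocking argument [Ja].

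In the other negative cases we use an ordinal index, an idea that goes back to Szlenk [Sz], Bourgain [Bo] and [ArBe]. Strong colourings make the index survive countable partitions. The positive result is in §6.

We assume familiarity with clubs, stationary sets and basic Banach space theory.

## §2. Preliminaries and Setup

Banach spaces are real, operators are bounded and linear, and compacta are nonempty and Hausdorff. If $I$ is an ideal, a set outside $I$ is called *positive*.

**2.1 Definition:**

(1) A member of a class of compacta is *universal in* λ if it has weight λ and maps continuously onto every member of weight ≤ λ. A member of a class of Banach spaces is *universal in* λ if it has density λ and contains an isomorphic copy of every member of density ≤ λ.

(2) A Banach space is *Asplund* if its separable subspaces have separable duals. A compactum is *Radon–Nikodým* (RN) if it is homeomorphic to a weak\* compact subset of the dual of an Asplund space.

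(3) $Y$ is *Asplund generated* if there is an operator $j:Z\to Y$ with dense range and $Z$ Asplund. If $Z$ is only required to contain no copy of $\ell_1$, then $Y$ is *weakly precompactly generated* (WPG).

Asplund generated spaces are WPG. WCG spaces are Asplund generated, by [DFJP].

**2.2 Fact** ([Na]; [Fa], Chapter 1):

(1) $K$ is RN iff $C(K)$ is Asplund generated iff $K$ is fragmented by a lower semicontinuous metric. Scattered compacta are RN.

(2) If $X$ is Asplund generated, then $(B_{X^*},w^*)$ is RN.

(3) Closed subspaces and countable products of RN compacta are RN.

The one-point compactification of a topological sum of RN compacta is also RN: truncate the fragmenting metrics at 1, and make all other distances between distinct points equal to 1.

The guessing sequences we need are coherent.

**2.3 Fact:** Let $\aleph_0<\theta<\nu$ be regular and $\kappa=\nu^+$. There are a set $S\subseteq\kappa$ of ordinals of cofinality θ and a sequence $\bar C=\langle c_\delta:\delta\in S\rangle$ such that:

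(a) $c_\delta$ is a club of δ;

(b) if $\xi<\min\{\delta,\delta'\}$ is a limit point of both $c_\delta$ and $c_{\delta'}$, then $c_\delta\cap\xi=c_{\delta'}\cap\xi$;

(c) every club of κ contains some $c_\delta$.

*Proof:* By Shelah's theorem on partial squares ([Sh 351], Lemma 4.4), the limit ordinals below κ of cofinality less than ν form a union of ν sets, each carrying a sequence with (a), (b) and $|c_\delta|<\nu$. So there is such a sequence on a stationary set $S$ of ordinals of cofinality θ.

For a club $E$, with set of limit points $\operatorname{acc}E$, the sequence $\langle c_\delta\cap E:\delta\in S\cap\operatorname{acc}E\rangle$ still satisfies (a) and (b). Suppose that it fails (c) for every $E$. Choose decreasing clubs $E_\zeta$, $\zeta<\nu$, with $c_\delta\cap E_\zeta\not\subseteq E_{\zeta+1}$ for all $\delta\in S\cap\operatorname{acc}E_\zeta$. For $\delta\in S\cap\operatorname{acc}\bigcap_\zeta E_\zeta$, the sets $c_\delta\cap E_\zeta$ decrease strictly ν times. This contradicts $|c_\delta|<\nu$. $\square_{2.3}$

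Let $\operatorname{id}(\bar C)$ consist of those $B\subseteq S$ for which some club of κ contains no $c_\delta$ with $\delta\in B$. It is a proper κ-complete ideal, and its positive sets are unbounded in κ.

**2.4 Definition:** For regular $\kappa\le\lambda$, $\operatorname{Cov}(\lambda,\kappa)$ means that there is a family of at most λ subsets of λ, each of size ≤ κ, such that every subset of λ of size ≤ κ is covered by fewer than κ of them. In the notation of [KjSh 447], this says $\operatorname{cov}(\lambda,\kappa^+,\kappa^+,\kappa)\le\lambda$.

We write $\operatorname{cf}[\lambda]^{\aleph_0}$ for the least size of a ⊆-cofinal family of countable subsets of λ.

**2.5 Fact:** Let $\kappa\le\lambda$ be regular and uncountable.

(1) If $\lambda=\aleph_\delta$ and $\delta<\kappa$, then $\operatorname{Cov}(\lambda,\kappa)$ holds.

(2) Suppose that $0^\#$ does not exist. If $\operatorname{cf}\lambda\ne\kappa$, then $\operatorname{Cov}(\lambda,\kappa)$ holds. If $\operatorname{cf}\lambda>\omega$, then $\operatorname{cf}[\lambda]^{\aleph_0}=\lambda$.

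*Proof:* If $\operatorname{cf}\chi\neq\kappa$, every subset of χ of size ≤ κ is a union of fewer than κ bounded sets.

(1) We prove $\operatorname{Cov}(\chi,\kappa)$ by induction on the cardinals $\chi\in[\kappa,\lambda]$. The case $\chi=\kappa$ is trivial. If $\chi>\kappa$, then χ is a successor or has cofinality at most δ, so $\operatorname{cf}\chi\ne\kappa$. Take the union of the families that the induction hypothesis gives on the ordinals in $[\kappa,\chi)$.

(2) There are at most λ bounded constructible subsets of λ. By Jensen's covering theorem ([Je], Chapter 18), every bounded $x\subseteq\lambda$ is contained in one of them of size at most $|x|+\aleph_1$. This gives the first claim. For the second, use also that a set of size $\aleph_1$ has a cofinal family of $\aleph_1$ countable subsets. $\square_{2.5}$

The relation $\lambda\nrightarrow[\lambda]^2_\lambda$ says that some $c:[\lambda]^2\to\lambda$ takes all values on $[B]^2$ whenever $|B|=\lambda$.

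**2.6 Fact:**

(1) ([To]) If μ is regular, then $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$.

(2) (Todorčević, Shelah; see [Ei], §5) The same holds for singular μ, provided that $\kappa\nrightarrow[\kappa]^2_\kappa$ for all sufficiently large regular $\kappa<\mu$.

(3) ([Mo]) There is $c:[\omega_1]^2\to\omega$ such that for all uncountable $U,V\subseteq\omega_1$ and all $n<\omega$ there are $\xi\in U$ and $\eta\in V$ with $\xi<\eta$ and $c(\xi,\eta)=n$.

If $\mu=\aleph_\delta$ is singular and $\delta<\mu$, all regular cardinals in $(|\delta|^+,\mu^+]$ are successors. An induction over them using (1) and (2) gives $\mu^+\nrightarrow[\mu^+]^2_{\mu^+}$.

## §3. The Machinery

In 3.1–3.5, $Y$ is a Banach space, $\theta,\kappa,S,\bar C$ are as in 2.3, and "positive" refers to $\operatorname{id}(\bar C)$. Let $\alpha^\delta_i$ be the $i$-th element of $c_\delta$. It is defined for all $i<\theta$.

**3.1 Definition:** Write the members of $Y^3$ as $t=(t^p,t^u,t^q)$.

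(1) For $s,t,w\in Y^3$:

- $\varphi_0(s,t)$ means $\|t^p+s^u\|\le1$;
- $\varphi_1(s,t)$ means $\|s^p\|>\frac45$, $\|2s^p-t^u\|\le1$ and $\|2s^p-t^q\|\le1$;
- $\psi(s,t,w)$ means $\|w^q+t^u-s^u\|\le1$.

(2) A *representation* of a set $P\subseteq Y^3$ of size ≤ κ is an increasing continuous sequence $\bar P=\langle P_\alpha:\alpha<\kappa\rangle$ of sets of size less than κ with union $P$.

(3) For $t\in P$ and $\delta\in S$, $\operatorname{Inv}_{\bar P}(t,c_\delta)$ is the set of those $i<\theta$ for which, with $\beta=\alpha^\delta_{i+1}$,
$$(\forall v_0\in P_\beta)\,\Big[\varphi_0(v_0,t)\Rightarrow(\exists v_1\in P_\beta)\big(\varphi_0(v_0,v_1)\wedge\varphi_1(v_1,t)\big)\Big].$$

**3.2 Lemma:** No $v_0,v_1,v_2,v_3\in Y^3$ satisfy all of $\varphi_0(v_0,v_1)$, $\varphi_1(v_1,v_2)$, $\varphi_1(v_1,v_3)$ and $\psi(v_0,v_2,v_3)$.

*Proof:* In the identity
$$5v_1^p=(v_1^p+v_0^u)+(2v_1^p-v_2^u)+(2v_1^p-v_3^q)+(v_3^q+v_2^u-v_0^u)$$
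the left side would have norm greater than 4, and each of the four terms on the right would have norm at most 1. $\square_{3.2}$

**3.3 Lemma** (the construction lemma): Given $A\subseteq\theta$, put $D_\delta=\bigcup_{i\in A}[\alpha^\delta_i,\alpha^\delta_{i+1})$ for $\delta\in S$. There are a scattered compactum $K_A$ of weight κ and functions $p_\gamma,u_\gamma,q_\delta\in C(K_A)$, for $\gamma<\kappa$ and $\delta\in S$, such that $\|p_\gamma\|=1$ and, for $\gamma<\gamma'<\kappa$:

(i) $\|p_{\gamma'}+u_\gamma\|\le1$ and $\|2p_\gamma-u_{\gamma'}\|\le1$;

(ii) $\|2p_\gamma-q_\delta\|\le1$ if $\gamma\in D_\delta$;

(iii) $\|q_\delta+u_{\gamma'}-u_\gamma\|\le1$ if $[\gamma,\gamma')\cap D_\delta=\emptyset$.

*Proof:* Let $K_A$ be the Stone space of the algebra of subsets of κ generated by the intervals $[0,\gamma)$ and the sets $D_\delta$. Let $p_\gamma,u_\gamma,q_\delta$ be the characteristic functions of $\{\gamma\}$, $[0,\gamma)$ and $D_\delta$. Then (i)–(iii) are immediate. It remains to see that $K_A$ is scattered.

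For an ultrafilter $U\in K_A$, let $\xi(U)$ be the least $\xi\le\kappa$ with $[0,\xi)\in U$. Then $U$ contains $[\eta,\xi(U))$ for every $\eta<\xi(U)$. We claim that each value ξ is taken at most four times.

If ξ is a successor, $U$ is principal and determined by ξ. Let ξ be a limit. If $c_\delta\cap\xi$ is bounded in ξ, then $D_\delta$ contains or misses a final segment of ξ, so ξ decides whether $D_\delta\in U$. If $c_\delta\cap\xi$ is unbounded in ξ, then $D_\delta\cap\xi$ depends only on $c_\delta\cap\xi$. By 2.3(b) at most two sets $D_\delta\cap\xi$ arise in this way: one for $\delta=\xi$, and one for all $\delta>\xi$. This proves the claim.

Now let $H\subseteq K_A$ be nonempty, and let ξ be the least value of $\xi(U)$ on $H$. The clopen set given by $[0,\xi)$ meets $H$ in a nonempty finite set. So $H$ has an isolated point. $\square_{3.3}$

**3.4 Lemma** (the preservation lemma): Let $Q\subseteq Y$ be dense. Let $\mathcal P$ be a family of subsets of $Q^3$ of size ≤ κ, each with a fixed representation, such that every subset of $Q^3$ of size ≤ κ is covered by fewer than κ members of $\mathcal P$. Suppose that $T:C(K_A)\to Y$ has $\|T\|<1$ and that
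$$B_0=\{\delta\in S:\|Tp_\delta\|>\tfrac45\}$$
is positive. Then $A=\operatorname{Inv}_{\bar P}(t,c_\delta)$ for some $P\in\mathcal P$, $t\in P$ and $\delta\in S$.

*Proof:* Let $\varepsilon=(1-\|T\|)/3$. For $\gamma\in B_0$ choose $t_\gamma\in Q^3$ whose coordinates are within ε of $Tp_\gamma,Tu_\gamma,Tq_\gamma$ respectively, with $\|t_\gamma^p\|>\frac45$. By 3.3, for $\gamma<\gamma'$ and δ in $B_0$:

(1) $\varphi_0(t_\gamma,t_{\gamma'})$;

(2) $\varphi_1(t_\gamma,t_\delta)$ if $\gamma\in D_\delta$ (recall that $D_\delta\subseteq\delta$);

(3) $\psi(t_\gamma,t_{\gamma'},t_\delta)$ if $[\gamma,\gamma')\cap D_\delta=\emptyset$.

As the ideal is κ-complete, there are $P\in\mathcal P$ and a positive $B\subseteq B_0$ with $t_\gamma\in P$ for all $\gamma\in B$. Let $E$ be a club of limit ordinals $\beta<\kappa$ with the following two properties:

(4) $B\cap\beta$ is unbounded in β, and $t_\gamma\in P_\beta$ for all $\gamma\in B\cap\beta$;

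(5) whenever $v\in P_\beta$, $\iota<2$ and $\alpha<\beta$, if some $\gamma\in B\setminus\alpha$ satisfies $\varphi_\iota(v,t_\gamma)$, then some such γ is below β.

Such a club exists because $B$ is unbounded, $\bar P$ is continuous and each $P_\alpha$ has size less than κ. Choose $\delta\in B$ with $c_\delta\subseteq E$. We show that $\operatorname{Inv}_{\bar P}(t_\delta,c_\delta)=A$. Fix $i<\theta$, and put $\alpha=\alpha_i^\delta$ and $\beta=\alpha^\delta_{i+1}$.

Suppose first that $i\in A$, so that $[\alpha,\beta)\subseteq D_\delta$. Let $v_0\in P_\beta$ satisfy $\varphi_0(v_0,t_\delta)$. By (5), with δ as the witness, there is $\gamma\in B\cap[\alpha,\beta)$ with $\varphi_0(v_0,t_\gamma)$. By (4) and (2), $v_1=t_\gamma$ lies in $P_\beta$ and satisfies $\varphi_1(v_1,t_\delta)$. So $i$ belongs to the invariant.

Suppose next that $i\notin A$, so that $[\alpha,\beta)\cap D_\delta=\emptyset$. Pick $\gamma\in B\cap[\alpha,\beta)$ and put $v_0=t_\gamma$. Then $v_0\in P_\beta$, and $\varphi_0(v_0,t_\delta)$ holds by (1). If $i$ belonged to the invariant, there would be $v_1\in P_\beta$ with $\varphi_0(v_0,v_1)$ and $\varphi_1(v_1,t_\delta)$. By (5), some $\gamma'\in B\cap(\gamma,\beta)$ would satisfy $\varphi_1(v_1,t_{\gamma'})$. By (3), $\psi(v_0,t_{\gamma'},t_\delta)$ would hold. Then $v_0,v_1,t_{\gamma'},t_\delta$ would contradict 3.2. $\square_{3.4}$

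**3.5 Corollary:** Suppose that $\kappa\le\lambda<2^\theta$, that $\operatorname{Cov}(\lambda,\kappa)$ holds, and that $Y$ has density ≤ λ. Then there is $A\subseteq\theta$ such that for every operator $T:C(K_A)\to Y$ and every $b>0$,
$$\{\delta\in S:\|Tp_\delta\|>b\}\text{ is positive}\quad\Longrightarrow\quad\|T\|\ge\tfrac54\,b.$$

*Proof:* Take $Q$ and $\mathcal P$ as in 3.4, both of size ≤ λ. There are at most λ sets $\operatorname{Inv}_{\bar P}(t,c_\delta)$, so we may choose $A\subseteq\theta$ different from all of them. If $T$ and $b$ were a counterexample, 3.4 would apply to $\frac4{5b}T$ and contradict the choice of $A$. $\square_{3.5}$

We turn to the second construction.

**3.6 Definition:** A *code on* λ consists of a set Γ of size λ, a proper σ-ideal $I$ on Γ, an ordinal-valued function $h$ on Γ, and ordinals $\ell(x,y)<\lambda$ defined whenever $h(x)<h(y)$. We require that for every positive $B\subseteq\Gamma$ and every $\tau<\lambda$ there is $x\in B$ for which
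$$\{y\in B:h(x)<h(y),\ \ell(x,y)=\tau\}$$
is positive.

**3.7 Lemma:** An uncountable cardinal λ carries a code in each of the following cases:

(1) λ is regular and $\lambda\nrightarrow[\lambda]^2_\lambda$;

(2) $\operatorname{cf}[\lambda]^{\aleph_0}=\lambda$, and in particular if $\lambda^{\aleph_0}=\lambda$.

*Proof:* (1) Let $\Gamma=\lambda$, let $I$ be the ideal of bounded sets, let $h$ be the identity, and let ℓ be the colouring. If the requirement failed for $B$ and τ, we could choose recursively an unbounded subset of $B$ on which τ is omitted.

(2) Let $\mathcal C$ be a cofinal family of λ nonempty countable subsets of λ, with surjections $e_a:\omega\to a$ for $a\in\mathcal C$. Let $c$ be as in 2.6(3). Put
$$\Gamma=\mathcal C\times\omega_1,\qquad h(a,\xi)=\xi,\qquad \ell\big((a,\xi),(b,\eta)\big)=e_a(c(\xi,\eta)).$$
For $B\subseteq\Gamma$ write $B_a=\{\xi:(a,\xi)\in B\}$. Let $B\in I$ if there is a countable $d\subseteq\lambda$ such that $B_a$ is countable whenever $d\subseteq a\in\mathcal C$. This is a proper σ-ideal.

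Given a positive $B$ and $\tau<\lambda$, choose $a\ni\tau$ with $B_a$ uncountable, and $n$ with $e_a(n)=\tau$. We claim that there is $\gamma<\omega_1$ such that every $\eta\ge\gamma$ has some $\xi\in B_a\cap\gamma$ with $c(\xi,\eta)=n$.

Otherwise, choose for $i<\omega_1$ ordinals $\gamma_i\le\eta_i<\xi_i$, with $\gamma_i$ above all earlier $\xi_k$, such that $\eta_i$ is a counterexample for $\gamma_i$ and $\xi_i\in B_a$. If $\xi_k<\eta_i$, then $k<i$, so $c(\xi_k,\eta_i)\neq n$. This contradicts 2.6(3).

Thus the positive set $B\setminus(\mathcal C\times\gamma)$ is covered by the countably many sets
$$\{y\in B:\xi<h(y),\ \ell((a,\xi),y)=\tau\},\qquad\xi\in B_a\cap\gamma.$$
One of them is positive. $\square_{3.7}$

In a well-founded tree of finite sequences, put $\operatorname{rk}(s)=\sup\{\operatorname{rk}(s^\frown y)+1\}$, the supremum being over the immediate successors of $s$. The rank of the tree is that of the empty sequence. A well-founded tree of size ≤ λ has rank below $\lambda^+$.

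**3.8 Lemma** (the second construction lemma): Let $(\Gamma,I,h,\ell)$ be a code on λ, and let $0<\alpha<\lambda^+$. There are a scattered Eberlein compactum $L$ of weight ≤ λ and functions $z_x\in C(L)$, $x\in\Gamma$, with the following property. For every positive $B\subseteq\Gamma$ there is a well-founded tree $\mathcal T(B)$ of finite sequences from $B$, of rank at least α, each of whose members $\langle x_k\rangle$ satisfies
$$\Big\|\sum_k a_kz_{x_k}\Big\|\ge\tfrac12\sum_k|a_k|\qquad\text{for all real }a_k.$$

*Proof:* Fix a surjection $e:\lambda\to\alpha$ and put $\rho(x,y)=e(\ell(x,y))$. Let $L$ be the family of those $F\subseteq\Gamma$ on which $h$ is one-to-one and for which
$$\rho(x,y)>\rho(y,w)\quad\text{whenever }x,y,w\in F\text{ and }h(x)<h(y)<h(w).$$
Each of these conditions concerns at most three points. So $L$ is closed in $2^\Gamma$ and closed under subsets.

Every $F\in L$ is finite, since an infinite one would give a descending sequence of ordinals. Hence $L$ is a weakly compact subset of $c_0(\Gamma)$, that is, an Eberlein compactum. Also, $L$ has no infinite ⊆-increasing chain. So each nonempty subset of $L$ has a ⊆-maximal member, which is isolated in it. Thus $L$ is scattered.

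Let $z_x(F)=1$ if $x\in F$, and $z_x(F)=0$ otherwise. Let $\mathcal T(B)$ consist of the $h$-increasing finite sequences from $B$ whose range is in $L$. It is well founded. Evaluating at $\{x_k:a_k>0\}$ and at $\{x_k:a_k<0\}$ gives the norm estimate.

For the rank, we prove the following by induction on $\beta\le\alpha$:

$(*)$ Let $s\in\mathcal T(B)$ and let $B'\subseteq B$ be positive. Suppose that for every $y\in B'$ we have $s^\frown y\in\mathcal T(B)$, and $\rho(x,y)\ge\beta$ for all $x$ in $s$. Then $\operatorname{rk}(s)\ge\beta$.

Let $\beta'<\beta$. By 3.6 there are $x'\in B'$ and a positive $B''\subseteq B'$ such that $h(x')<h(y)$ and $\rho(x',y)=\beta'$ for all $y\in B''$. For such $y$ we have $s^\frown x'{}^\frown y\in\mathcal T(B)$. Indeed, the only triples not already in $s^\frown x'$ or $s^\frown y$ are $(x,x',y)$ with $x$ in $s$, and for these
$$\rho(x,x')\ge\beta>\beta'=\rho(x',y).$$
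The induction hypothesis applies to $s^\frown x'$, $B''$ and $\beta'$, so $\operatorname{rk}(s)>\beta'$. This proves $(*)$.

Now apply $(*)$ with $s$ empty, $B'=B$ and $\beta=\alpha$. $\square_{3.8}$

## §4. The Main Results

**4.1 Theorem:** Let θ be regular and uncountable, and let $\theta^{+\omega}\le\lambda<2^\theta$. Suppose that $\operatorname{Cov}(\lambda,\theta^{+n})$ holds for $2\le n<\omega$. Then for every Banach space $Y$ of density ≤ λ there is a scattered compactum $L$ of weight $\theta^{+\omega}$ such that $C(L)$ does not embed isomorphically into $Y$.

*Proof:* For $m\ge1$ let $\kappa_m=\theta^{+(m+1)}$. Apply 2.3 and 3.5 with $\kappa=\kappa_m$. This gives a set $S_m$ with a $\kappa_m$-complete ideal, a scattered compactum $K_m$ of weight $\kappa_m$, and functions $p^m_\delta\in C(K_m)$. Let $H_0$ be a point and $H_{m+1}=H_m\times K_{m+1}$. We prove by induction on $m$:

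$(**)$ If $T:C(H_m)\to Y$ satisfies $\|Tf\|\ge\|f\|$ for all $f$, then $\|T\|\ge(5/4)^m$.

This is clear for $m=0$. Assume it for $m$, let $T:C(H_{m+1})\to Y$ satisfy the hypothesis, and let $0<b<(5/4)^m$. Write $g\otimes f$ for the function $(x,y)\mapsto g(x)f(y)$, whose norm is $\|g\|\,\|f\|$. Fix a dense subset $G$ of the unit ball of $C(H_m)$ with $|G|<\kappa_{m+1}$.

For each $\delta\in S_{m+1}$, the operator $g\mapsto T(g\otimes p_\delta^{m+1})$ satisfies the hypothesis of $(**)$. So there is $g_\delta\in G$ with
$$\|T(g_\delta\otimes p^{m+1}_\delta)\|>b.$$
By $\kappa_{m+1}$-completeness, $g_\delta$ has a constant value $g$ on a positive set. Apply 3.5 to the operator $f\mapsto T(g\otimes f)$ on $C(K_{m+1})$, whose norm is at most $\|T\|$. We get $\|T\|\ge\frac54b$. As $b<(5/4)^m$ was arbitrary, $(**)$ follows for $m+1$.

Let $L$ be the one-point compactification of the sum of the $H_m$. It is scattered, of weight $\theta^{+\omega}$, and $C(L)$ contains every $C(H_m)$ isometrically. An isomorphic embedding of $C(L)$ into $Y$ could be scaled to satisfy $\|Tf\|\ge\|f\|$. By $(**)$ it would then be unbounded. $\square_{4.1}$

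**4.2 Corollary:** Let λ be singular and not a strong limit. Suppose that $\lambda<\aleph_\lambda$ or that $0^\#$ does not exist. Then no Banach space of density ≤ λ contains isomorphic copies of all $C(L)$ with $L$ scattered of weight ≤ λ.

*Proof:* Choose a regular θ with $\operatorname{cf}\lambda<\theta<\lambda$ and $2^\theta\ge\lambda$. If $\lambda=\aleph_\delta$ with $\delta<\lambda$, take also $\theta>\delta$. By König's theorem $2^\theta>\lambda$. Since λ is a limit cardinal, $\theta^{+\omega}\le\lambda$. Apply 2.5 and 4.1. $\square_{4.2}$

**4.3 Theorem:** Suppose that λ carries a code and that $Y$ is WPG of density ≤ λ. Then there is a scattered Eberlein compactum $L$ of weight ≤ λ such that $C(L)$ is not isomorphic to a subspace of any quotient of $Y$.

*Proof:* Let $j:Z\to Y$ have dense range, where $Z$ contains no copy of $\ell_1$. For $n\ge1$ choose a dense $Q_n\subseteq j[nB_Z]$ of size ≤ λ. Let $\mathcal T_n$ be the tree of finite sequences $\langle y_k\rangle$ from $Q_n$ such that
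$$\Big\|\sum_k a_ky_k\Big\|\ge\tfrac14\sum_k|a_k|\qquad\text{for all real }a_k.$$
An infinite branch would lift to a sequence in $nB_Z$ equivalent to the basis of $\ell_1$. So each $\mathcal T_n$ is well founded. Choose $\alpha<\lambda^+$ above the ranks of all the $\mathcal T_n$, and take $L$ and the $z_x$ from 3.8.

Suppose that $\pi:Y\to Y/N$ is a quotient map and that $T:C(L)\to Y/N$ satisfies $\|Tf\|\ge\|f\|$ for all $f$. For $x\in\Gamma$ choose $n(x)$ and $y_x\in Q_{n(x)}$ with $\|\pi y_x-Tz_x\|\le\frac14$. On some positive set $B$, $n(x)$ has a constant value $n$. For $\langle x_k\rangle\in\mathcal T(B)$,
$$\Big\|\sum_k a_ky_{x_k}\Big\|\ge\Big\|\sum_k a_kTz_{x_k}\Big\|-\tfrac14\sum_k|a_k|\ge\tfrac14\sum_k|a_k|.$$
So $\langle x_k\rangle\mapsto\langle y_{x_k}\rangle$ maps $\mathcal T(B)$ into $\mathcal T_n$, preserving proper extension. Hence $\mathcal T_n$ has rank at least α, a contradiction. $\square_{4.3}$

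**4.4 Theorem:** Let λ be uncountable, and assume at least one of the following:

(i) λ is neither a fixed point of the aleph function nor the successor of a singular fixed point;

(ii) λ is a strong limit, or $\lambda^{\aleph_0}=\lambda$;

(iii) $0^\#$ does not exist.

Then the following are equivalent:

(a) there is a universal Radon–Nikodým compactum in λ;

(b) there is a universal Asplund generated space in λ;

(c) some WPG space of density λ contains an isomorphic copy of $C(L)$ for every scattered compactum $L$ of weight ≤ λ;

(d) λ is a strong limit of cofinality ω.

*Proof:* (d)⇒(a) follows from 2.2 and Theorem 6.1, whose proof is independent of this section.

(a)⇒(b). If $K$ is universal, then $C(K)$ is Asplund generated of density λ. If $X$ is Asplund generated of density ≤ λ, then $B_{X^*}$ is RN of weight ≤ λ, so $K$ maps onto it. Hence $X\subseteq C(B_{X^*})\subseteq C(K)$ isometrically.

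(b)⇒(c) holds by 2.2(1).

(c)⇒(d). Suppose that (d) fails. By 4.2 and 4.3, it is enough to see that λ satisfies the hypotheses of 4.2 or carries a code.

Under (ii) we have $\lambda^{\aleph_0}=\lambda$, because a strong limit of uncountable cofinality satisfies this equation. So 3.7(2) applies.

Under (i), if λ is a successor, then 2.6 and the remark after it give $\lambda\nrightarrow[\lambda]^2_\lambda$, and 3.7(1) applies. Otherwise λ is singular and $\lambda<\aleph_\lambda$. Then either λ is a strong limit and we are in case (ii), or 4.2 applies.

Under (iii), if $\operatorname{cf}\lambda>\omega$, use 2.5(2) and 3.7(2). If $\operatorname{cf}\lambda=\omega$, then λ is not a strong limit, and 4.2 applies. $\square_{4.4}$

In particular, ZFC proves that neither class has a universal member in any $\aleph_n$ with $1\le n<\omega$, in $\aleph_{\omega+1}$, in $\aleph_{\omega_1}$ or in $2^{\aleph_0}$. Both have one in $\aleph_\omega$ exactly when $\aleph_\omega$ is a strong limit.

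## §5. Generalizations

Theorem 4.3 also bears on smaller classes, and Theorem 4.1 on larger ones.

**5.1 Corollary:** Let λ be as in 3.7. Then no WPG space of density λ contains isomorphic copies of all reflexive spaces of density ≤ λ. There is no universal WCG space and no universal Eberlein compactum in λ.

*Proof:* Given $Y$, take $L$ and the $z_x$ as in the proof of 4.3. Every sequence of distinct $z_x$ is bounded and tends to 0 pointwise, hence weakly. So $\{z_x:x\in\Gamma\}$ is relatively weakly compact. By [DFJP] there are a reflexive space $R$, an operator $i:R\to C(L)$ and $r_x\in R$ with $ir_x=z_x$. The closed span $X$ of the $r_x$ is reflexive of density ≤ λ.

An isomorphic embedding $T:X\to Y$ can be scaled to satisfy $\|Tr\|\ge\|ir\|$ for all $r\in X$. The last paragraph of the proof of 4.3, with $Tr_x$ in place of $Tz_x$, then gives a contradiction. This proves the first two claims.

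For the last, apply 4.3 to $Y=C(K)$, which is WCG when $K$ is Eberlein [AmLi]. $\square_{5.1}$

**5.2 Corollary:** Let λ be singular, and suppose that $\lambda<\aleph_\lambda$ or that $0^\#$ does not exist. Then the class of all Banach spaces has a universal member in λ if and only if λ is a strong limit.

*Proof:* One direction is 4.2. If λ is a strong limit, a special atomless Boolean algebra of size λ is universal for Boolean algebras of that size ([ChKe], §5.1). The space of continuous functions on its Stone space is then universal ([BrKo 1], Fact 1.1). $\square_{5.2}$

## §6. A universal compactum in strong limits of countable cofinality

For Eberlein compacta the next theorem is due to Argyros and Benyamini [ArBe]. The proof below uses only three closure properties of the class, all of which RN compacta have by §2.

**6.1 Theorem:** Let $\lambda>\aleph_0$ be a strong limit of cofinality ω. Let $\mathcal K$ be a nonempty class of compacta closed under homeomorphic copies, nonempty closed subspaces, countable products, and one-point compactifications of topological sums. Then $\mathcal K$ has a universal member in λ.

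*Proof:* Let $0=\lambda_0<\lambda_1<\cdots$ be cardinals with supremum λ and with $\lambda_1$ infinite. Put $\chi_n=2^{2^{\lambda_{n+1}}}$. We construct $K_n\in\mathcal K$ of weight less than λ, and continuous surjections $r_n:K_{n+1}\to K_n$.

Let $K_0$ be a point. Given $K_n$, consider all triples $t=(M_t,f_t,g_t)$ such that $M_t\in\mathcal K$ is a closed subspace of $[0,1]^{\chi_n}$, and
$$f_t:K_n\to[0,1]^{\lambda_n},\qquad g_t:M_t\to[0,1]^{\lambda_n}$$
are continuous. As λ is a strong limit, there are fewer than λ triples. Let $W_n$ be the sum of the $M_t$, compactified by a point ∞. Put
$$Z_t=\{(x,m)\in K_n\times M_t:f_t(x)=g_t(m)\},\qquad K_{n+1}=(K_n\times\{\infty\})\cup\bigcup_tZ_t.$$
Then $K_{n+1}$ is closed in $K_n\times W_n$, so it belongs to $\mathcal K$ and has weight less than λ. Each $Z_t$ is clopen in $K_{n+1}$. The first projection $r_n$ maps $K_{n+1}$ onto $K_n$.

Let $K$ be the inverse limit, with surjective projections $\pi_n:K\to K_n$. It is closed in $\prod_nK_n$, so it belongs to $\mathcal K$ and has weight ≤ λ.

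Let $L\in\mathcal K$ have weight ≤ λ. We may assume that $L\subseteq[0,1]^\lambda$. Let $q_n$ denote restriction to the first $\lambda_n$ coordinates. We define continuous maps $F_n:K_n\to L$ such that
$$q_nF_n[K_n]=q_n[L]\qquad\text{and}\qquad q_nF_{n+1}=q_nF_nr_n.$$
The map $F_0$ is arbitrary. Given $F_n$, choose in $L$ one preimage of each point of $q_{n+1}[L]$, and let $M$ be the closure of the chosen points. Then $M\in\mathcal K$ and $q_{n+1}[M]=q_{n+1}[L]$. The density of $M$ is at most $2^{\lambda_{n+1}}$, so its weight is at most $\chi_n$. After identifying $M$ with a subspace of $[0,1]^{\chi_n}$, the triple $t=(M,\,q_nF_n,\,q_n{\restriction}M)$ is one of those considered above. Define
$$F_{n+1}(x,m)=\begin{cases}m&\text{if }(x,m)\in Z_t,\\ F_n(x)&\text{otherwise.}\end{cases}$$
This map is continuous because $Z_t$ is clopen. The definition of $Z_t$ gives $q_nF_{n+1}=q_nF_nr_n$. Every $m\in M$ has $q_n(m)\in q_nF_n[K_n]$, so $F_{n+1}[Z_t]=M$. Hence $q_{n+1}F_{n+1}[K_{n+1}]=q_{n+1}[L]$.

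The equations $q_nF=q_nF_n\pi_n$ now define a continuous map $F:K\to[0,1]^\lambda$. Since $F(x)=\lim_nF_n\pi_n(x)$, its range lies in $L$. Since $q_nF[K]=q_n[L]$ for all $n$, the range is dense in $L$, and so equals $L$.

Finally, $K$ maps onto the one-point compactification of a discrete set of size λ, so its weight is exactly λ. $\square_{6.1}$
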